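\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\COrb}{\overline{\mathrm{Orb}}}
\newcommand{\calOrb}{{\mathcal O rb}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
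\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prime and primitive ideals of uniform Roe algebras]{A dichotomy for prime and primitive ideals of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all prime ideals of the uniform Roe algebra of a uniformly locally finite metric space are primitive if and only if the space contains no coarse copy of the Cantor macrocube. The same condition is equivalent to the algebra being of type I, to the orbit space of the Stone--\v{C}ech boundary being $T_0$, and to every irreducible set of orbits being the closure of a point. This settles the three problems posed by Braga, Buss, and Exel.

When the macrocube does embed, we determine how far from primitive a prime ideal can be. For every infinite cardinal $\kappa\le\fc$, there are $2^{\fc}$ prime ideals which are intersections of $\kappa$, but no fewer, primitive ideals. Moreover, there are prime nonprimitive quotients which act faithfully on a separable Hilbert space. This applies to $\ell_\infty(G)\rtimes_r G$ for every countably infinite group $G$.
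\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dixmier proved that prime ideals of separable $\mathrm C^*$-algebras are primitive \cite{Dix}, and Weaver showed that separability cannot be dropped \cite{Wea}. Braga, Buss, and Exel \cite{BBE} recently took up this question for uniform Roe algebras. They related it to the dynamics of partial translations on the Stone--\v{C}ech boundary and answered it positively for two classes of spaces. In this paper we answer it for all uniformly locally finite metric spaces. The answer depends only on whether one particular space coarsely embeds.

We now fix the setting and describe the results.

\subsection{The dynamical system}
Throughout, $X$ is a \emph{uniformly locally finite} (\emph{u.l.f.}) metric space: for each $r>0$, its balls of radius $r$ have uniformly bounded cardinality. We view $\beta X$ as the space of ultrafilters on $X$, and write $\partial X=\beta X\setminus X$ and $\overline A=\{\xi\in\beta X\colon A\in\xi\}$ for $A\subseteq X$.

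\begin{definition}
A \emph{partial translation} is a bijection $f$ between subsets of $X$ whose \emph{displacement} $\sup_x d(x,f(x))$ is finite. The set of these maps is $\PT(X)$. Each $f\in\PT(X)$ extends to a homeomorphism $\overline f\colon\overline{\dom(f)}\to\overline{\im(f)}$, and the \emph{orbit} of $\xi\in\beta X$ is
\[\Orb(\xi)=\{\overline f(\xi)\colon f\in\PT(X),\ \dom(f)\in\xi\}.\]
Its closure is $\COrb(\xi)$, and $\calOrb(\partial X)$ is the quotient of $\partial X$ by the orbit relation. A union of orbits is called \emph{invariant}. A nonempty closed invariant set is \emph{irreducible} if it is not the union of two proper closed invariant subsets.
\end{definition}

For $f\in\PT(X)$, let $v_f$ be the partial isometry of $\ell_2(X)$ sending $\delta_x$ to $\delta_{f(x)}$ if $x\in\dom(f)$, and to $0$ otherwise. The \emph{uniform Roe algebra} $\cstu(X)$ is the closed linear span of these operators. Let $E\colon\cstu(X)\to\ell_\infty(X)=C(\beta X)$ be the expectation onto the diagonal. Each $\xi\in\beta X$ gives a state $\varphi_\xi(a)=E(a)(\xi)$, whose GNS representation $\pi_\xi$ is irreducible.

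The \emph{Cantor macrocube} $\cM$ is the set of finite subsets of $\N=\{1,2,\ldots\}$ with the metric $d(s,t)=|\sum_{i\in s}3^i-\sum_{i\in t}3^i|$. Notice that
\begin{equation}\label{Eq.Metric}
3^k/2\le d(s,t)\le 3^{k+1}/2\quad\text{if }s\neq t\text{ and }k=\max(s\triangle t).
\end{equation}
We let $\cM_{\le k}=\{s\in\cM\colon 1\le |s|\le k\}$.

\subsection{The dichotomy}
Three problems are posed in \cite{BBE}.
\begin{enumerate}
\item[I.] Is the failure of the $T_0$ axiom for $\calOrb(\partial X)$ characterized by the coarse embeddability of a single space, and does $\cM$ work (Problem 2.26)?
\item[II.] Is every irreducible subset of $\partial X$ an orbit closure (Problem 6.9)?
\item[III.] Is every prime ideal of $\cstu(X)$ primitive, at least if $X$ has property A (Problem 6.11)?
\end{enumerate}
That paper shows that $\calOrb(\partial X)$ is not $T_0$ if $\cM$ coarsely embeds into $X$ \cite[Theorem 2.25]{BBE}. It answers II and III positively if $\calOrb(\partial X)$ is $T_1$, or if $X$ coarsely embeds into some $\cM_{\le k}$ \cite[Theorems 6.2 and 6.7]{BBE}. Our main theorem solves all three problems.

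\begin{theorem*}[See Theorem \ref{Thm.Main} below]
For a u.l.f.\ metric space $X$, the following are equivalent.
\begin{enumerate}
\item $\cM$ does not coarsely embed into $X$.
\item $\calOrb(\partial X)$ is $T_0$.
\item Every irreducible subset of $\partial X$ is an orbit closure.
\item Every prime ideal of $\cstu(X)$ is primitive.
\item Every primitive ideal of $\cstu(X)$ is $\ker(\pi_\xi)$ for some $\xi\in\beta X$.
\item Every irreducible representation of $\cstu(X)$ is unitarily equivalent to $\pi_\xi$ for some $\xi\in\beta X$.
\item $\cstu(X)$ is of type I.
\end{enumerate}
\end{theorem*}

So the answer to I is yes, while the answers to II and III are no, already for $X=\Z$. The spaces satisfying (1) form a strictly larger class than those covered in \cite{BBE} (Example \ref{Ex.Schreier}). Items (5) and (6) determine when the embeddings of \cite[Theorem 5.27]{BBE} into the primitive ideal space and the spectrum are onto.

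Type I ideals in uniform Roe algebras of exact groups were recently studied by Ravnanger \cite{Rav}. That work gives geometric conditions concerning the ideal generated by a diagonal projection, but leaves open a characterization of when this ideal is of type I. Corollary \ref{Cor.TypeI} provides one.

\subsection{How far from primitive can a prime ideal be?}
The following cardinal measures the failure of (4).

\begin{definition}
The \emph{primitive rank} $\prk(I)$ of a proper ideal $I$ is the least cardinality of a family of primitive ideals whose intersection is $I$.
\end{definition}

A prime ideal of finite primitive rank is primitive. As $\cstu(X)$ has cardinality $\fc=2^{\aleph_0}$, it has at most $2^\fc$ ideals, and the proper ones have primitive rank at most $\fc$. Once $\cM$ embeds, there are no other restrictions.

\begin{theorem*}[See Theorem \ref{Thm.Ranks} below]
Let $X$ be a u.l.f.\ metric space into which $\cM$ coarsely embeds.
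\begin{enumerate}
\item For each cardinal $\kappa$ with $\aleph_0\le\kappa\le\fc$, $\cstu(X)$ has $2^\fc$ prime ideals of primitive rank $\kappa$. For $\kappa=\aleph_0$, they can be chosen so that the quotients act faithfully on a separable Hilbert space.
\item $\cstu(X)$ has $2^\fc$ primitive ideals which are not of the form $\ker(\pi_\xi)$.
\end{enumerate}
\end{theorem*}

This applies to all spaces of positive asymptotic dimension and to all countably infinite groups (Corollary \ref{Cor.Groups}). All results are proved in ZFC.

The case $\kappa=\aleph_0$ is the most delicate. A familiar obstruction to primitivity, visible in the examples of \cite{Cra,Kat,AT}, comes from uncountable families of orthogonal projections, and these do not exist on a separable Hilbert space. We use a different obstruction. We are not aware of an earlier prime nonprimitive $\mathrm C^*$-algebra with a faithful representation on a separable Hilbert space.

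Along the way, we remove property A from the correspondence between irreducible sets and prime ideals in \cite[Proposition 5.21]{BBE} (Proposition \ref{Prop.Prime}). Under property A, we also describe all primitive ideals in terms of ergodic measures (Proposition \ref{Prop.PrimA}).

\begin{remark}
Several ingredients have precedents. Subsets of groups and of $G$-spaces without coarse copies of $\cM$ are the \emph{scattered} sets studied by Banakh, Protasov, and Slobodianiuk \cite{BPS,PS}. Lemma \ref{Lemma.Wandering}, and with it the equivalence of (1) and (2) in the main theorem, is close to their descriptions of these sets by ultrafilters. Its proof is a coarse version of Glimm's construction \cite{Gli}. Lemma \ref{Lemma.Diagonal} is in substance due to Chen and Wang \cite{CW04} (see also \cite{WZ}), and passing between irreducible representations and ergodic measures is a classical technique. Ergodic measures on Stone--\v{C}ech compactifications with nonminimal support were found by Chou and Fairchild \cite{Cho,Fai}. Finally, the flow in Proposition \ref{Prop.Countable} is modeled on the sequential space of Arhangel'ski\u{\i} and Franklin \cite{AF}.
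\end{remark}

\subsection{Paper organization}
Section \ref{Sec.Ideals} relates prime and primitive ideals to invariant sets. Sections \ref{Sec.Without} and \ref{Sec.With} treat the two sides of the dichotomy and are independent of each other. Section \ref{Sec.Main} contains the proof of the main theorem and its applications.

\section{Ideals of $\cstu(X)$ and invariant subsets of $\beta X$}\label{Sec.Ideals}

Ideals are closed and two-sided, and prime ideals are proper. For $S\subseteq\beta X$, we write $\Orb(S)=\bigcup_{\xi\in S}\Orb(\xi)$, and $\overline f(S)$ is the image of $S\cap\overline{\dom(f)}$. A subset of $X$ is \emph{$r$-separated} if its distinct points are at distance greater than $r$.

\subsection{Basic properties}
We use the following facts.
\begin{enumerate}
\item[(F1)] For each $r>0$, $X$ is a finite union of $r$-separated sets, so every ultrafilter contains such a set. Consequently, if $\overline f(\xi)=\xi$, then $f$ is the identity on a member of $\xi$. Indeed, take $A\cap f^{-1}(A)$, where $A\in\xi$ is $r$-separated and $r$ bounds the displacement of $f$.
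\item[(F2)] There is a sequence $(f_n)_n$ in $\PT(X)$ such that the graph of any partial translation is covered by the graphs of finitely many $f_n$ (see the proof of \cite[Proposition 2.1]{BBE}). Hence $\Orb(S)=\bigcup_n\overline{f_n}(S)$. So orbits are countable, and $\Orb(S)$ is open or Borel whenever $S$ is. Closures of invariant sets are invariant.
\item[(F3)] The irreducible representation $\pi_\xi$ acts on $\ell_2(\Orb(\xi))$, where $C(\beta X)$ acts by multiplication, and
\[\ker(\pi_\xi)=\{a\in\cstu(X)\colon E(a^*a)\restriction\Orb(\xi)=0\}.\]
Moreover, $\pi_\xi$ and $\pi_\eta$ are unitarily equivalent if and only if $\Orb(\xi)=\Orb(\eta)$. See \cite[Propositions 5.5 and 5.8, Theorem 5.9, and Corollary 5.13]{BBE}.
\end{enumerate}
By taking complements, a nonempty closed invariant set $F$ is irreducible exactly when any two invariant open sets which meet $F$ have a common point in $F$. Orbit closures are irreducible.

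For a closed invariant set $F$, consider the ideal
\[I_F=\{a\in\cstu(X)\colon E(a^*a)\restriction F=0\}.\]
By (F3) and continuity,
\begin{equation}\label{Eq.Dense}
I_F=\bigcap_{\xi\in S}\ker(\pi_\xi)\quad\text{whenever }\Orb(S)\text{ is a dense subset of }F.
\end{equation}
Conversely, for an ideal $J$, let $F_J\subseteq\beta X$ be the closed set such that
\[J\cap C(\beta X)=\{g\in C(\beta X)\colon g\restriction F_J=0\}.\]
Thus $1_A\in J$ if and only if $\overline A\cap F_J=\emptyset$. Since $v_f1_Av_f^*=1_{f(A)}$ for $A\subseteq\dom(f)$, the set $F_J$ is invariant. Clearly $F_{I_F}=F$, and the set associated with $\bigcap_iJ_i$ is the closure of $\bigcup_iF_{J_i}$.

\begin{lemma}\label{Lemma.Diagonal}
For every ideal $J$ of $\cstu(X)$, we have $J\subseteq I_{F_J}$.
\end{lemma}

\begin{proof}
Let $a\in J$ and $b=a^*a$, and suppose $E(b)(\xi)\ne0$. We must show that $\xi\notin F_J$. After scaling, $E(b)(\xi)=1$. Choose a finite linear combination $c$ of operators $v_f$ with $\|b-c\|<1/4$, and let $r$ bound the displacements involved. Choose an $r$-separated $A\in\xi$ on which $|E(b)-1|<1/4$. Then $1_Ac1_A=1_AE(c)$, so
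\[\|1_Ab1_A-1_A\|\le\|b-c\|+\|E(c)-E(b)\|+1/4<1.\]
Hence $1_Ab1_A\in J$ is invertible in $1_A\cstu(X)1_A$. So $1_A\in J$ and $\xi\notin F_J$.
\end{proof}

\subsection{Prime ideals}

\begin{proposition}\label{Prop.Prime}
Let $X$ be a u.l.f.\ metric space.
\begin{enumerate}
\item If $P$ is a prime ideal of $\cstu(X)$, then $F_P$ is irreducible.
\item A closed invariant set $F$ is irreducible if and only if $I_F$ is prime.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $1\notin P$, the set $F_P$ is nonempty. Suppose $U_0$ and $U_1$ are invariant open sets meeting $F_P$, with $U_0\cap U_1\cap F_P=\emptyset$. Choose $A_i\subseteq X$ such that $\overline{A_i}\subseteq U_i$ and $\overline{A_i}$ meets $F_P$. Then $1_{A_0},1_{A_1}\notin P$. For $f\in\PT(X)$, the set $B=A_0\cap f^{-1}(A_1)$ satisfies $\overline B\subseteq U_0\cap U_1$. So $1_B\in P$ and $1_{A_1}v_f1_{A_0}=v_f1_B\in P$. Therefore $1_{A_1}\cstu(X)1_{A_0}\subseteq P$, which is impossible as $P$ is prime.

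(2) One direction follows from (1). Suppose $F$ is irreducible and $J_0\cap J_1\subseteq I_F$ for ideals $J_0$ and $J_1$. Then $F\subseteq F_{J_0}\cup F_{J_1}$, so $F\subseteq F_{J_i}$ for some $i$. By Lemma \ref{Lemma.Diagonal}, $J_i\subseteq I_{F_{J_i}}\subseteq I_F$.
\end{proof}

\subsection{Primitive ideals and ergodic measures}

\begin{definition}\label{Def.Ergodic}
A Radon probability measure on $\beta X$ is \emph{ergodic} if $\Orb(S)$ is null for every null Borel set $S$, and every invariant Borel set has measure $0$ or $1$. We use the same definition for actions of countable groups on compact Hausdorff spaces.
\end{definition}

So ergodic measures need only be quasi-invariant. Their supports are closed invariant sets.

\begin{proposition}\label{Prop.Measure}
If $P$ is a primitive ideal of $\cstu(X)$, then $F_P$ is the support of an ergodic measure.
\end{proposition}

\begin{proof}
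Let $\rho$ be an irreducible representation with kernel $P$, and let $\Pi$ be the regular spectral measure of $\rho\restriction C(\beta X)$. Its support is $F_P$. For $f\in\PT(X)$ and Borel $S\subseteq\beta X$, we have
\begin{equation}\label{Eq.Covariance}
\rho(v_f)\Pi(S)=\Pi(\overline f(S))\rho(v_f).
\end{equation}
Indeed, this holds for clopen $S$, and the matrix coefficients of both sides are complex Radon measures in $S$. By \eqref{Eq.Covariance} and (F2), $\Pi(S)=0$ implies $\Pi(\Orb(S))=0$. If $S$ is invariant, \eqref{Eq.Covariance} shows that $\Pi(S)$ commutes with every $\rho(v_f)$, so it is $0$ or $1$.

Fix a unit vector $w$, and let $\mu$ be the normalization of the Radon measure
\[S\mapsto\sum_n2^{-n}\|\Pi(S)\rho(v_{f_n})w\|^2.\]
As $w$ is cyclic, (F2) shows that the vectors $\rho(1_A)\rho(v_{f_n})w$, for $A\subseteq X$ and $n\in\N$, span a dense subspace. Since $\Pi(S)$ commutes with each $\rho(1_A)$, it follows that $\mu(S)=0$ if and only if $\Pi(S)=0$. So $\mu$ is ergodic and has support $F_P$.
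\end{proof}

The converse below is not needed for the main theorem, but it tells which prime ideals are primitive under property A. We use two known consequences of that property. First, $J=I_{F_J}$ for every ideal $J$ (\cite{CW04,CW05}; see \cite[Proposition 5.16]{BBE}). Second, every $^*$-representation of the algebra of finite propagation operators extends to $\cstu(X)$ \cite{STY,SW}.

\begin{proposition}\label{Prop.PrimA}
If $X$ has property A, then the primitive ideals of $\cstu(X)$ are exactly the ideals $I_{\supp(\mu)}$ with $\mu$ ergodic.
\end{proposition}

\begin{proof}
By Proposition \ref{Prop.Measure}, primitive ideals have this form. Conversely, let $\mu$ be ergodic. For $f\in\PT(X)$ and $\psi\in L^2(\mu)$, let
\[W_f\psi=(d\overline f_*\mu/d\mu)^{1/2}\cdot(\psi\circ\overline f^{-1})\ \text{ on }\overline{\im(f)},\]
and $W_f\psi=0$ elsewhere. Then $W_fW_g=W_{fg}$ and $W_f^*=W_{f^{-1}}$, and $W_f$ is additive under finite partitions of the graph of $f$. Any finitely many graphs can be partitioned into pieces which are pairwise equal or disjoint. Hence $\sum_ia_iv_{g_i}\mapsto\sum_ia_iW_{g_i}$, where $a_i\in C(\beta X)$ and $g_i\in\PT(X)$, is a well-defined $^*$-representation of the finite propagation operators. Let $\rho$ be its extension to $\cstu(X)$.

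An operator commuting with $\rho$ commutes with $C(\beta X)$, so it is multiplication by a bounded Borel function. This function is almost everywhere invariant under each $\overline{f_n}$, so it is constant on orbits outside an invariant null set. By ergodicity, it is essentially constant. Thus $\rho$ is irreducible, and $F_{\ker(\rho)}=\supp(\mu)$ gives $\ker(\rho)=I_{\supp(\mu)}$.
\end{proof}

\section{Spaces without coarse copies of $\cM$}\label{Sec.Without}

We show that, in the absence of $\cM$, every irreducible set has an isolated point, and that this point determines all prime ideals associated with the set.

\begin{lemma}\label{Lemma.Wandering}
Suppose $\cM$ does not coarsely embed into $X$, and let $F\subseteq\beta X$ be nonempty, closed, and invariant. Then there is $A\subseteq X$ such that $\overline A\cap F$ is nonempty and meets each orbit at most once.
\end{lemma}

\begin{proof}
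Suppose there is no such $A$. We construct sets $X=A_0\supseteq A_1\supseteq\cdots$ whose closures meet $F$, and partial translations $g_n\colon A_n\to g_n(A_n)\subseteq A_{n-1}$, such that
\begin{equation}\label{Eq.Steps}
d(x,g_n(x))>2R_{n-1}+n\quad\text{for all }x\in A_n.
\end{equation}
Here $R_0=0$ and $R_n$ is the sum of the displacements of $g_1,\ldots,g_n$.

Given $A_{n-1}$, use (F1) to choose a $(2R_{n-1}+n)$-separated $B\subseteq A_{n-1}$ whose closure meets $F$. By assumption, $\overline B\cap F$ contains distinct points $\xi$ and $\overline f(\xi)$ for some $f\in\PT(X)$. So there is $A_n\in\xi$ with $A_n\subseteq B\cap\dom(f)$ and $f(A_n)\subseteq B\setminus A_n$. Then $g_n=f\restriction A_n$ satisfies \eqref{Eq.Steps}.

For $x\in A_n$ and $s\subseteq\{1,\ldots,n\}$, let $g_s(x)$ be the result of applying to $x$ the maps $g_i$, $i\in s$, in decreasing order of $i$. Let $s,t\subseteq\{1,\ldots,n\}$ be distinct and let $k=\max(s\triangle t)$. The maps of index greater than $k$ produce the same point $z\in A_k$ for $s$ and for $t$. After step $k$, the two points are $z$ and $g_k(z)$, and the remaining maps move each of them by at most $R_{k-1}$. Hence
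\begin{equation}\label{Eq.Cube}
k<d(g_s(x),g_t(x))\le2R_k.
\end{equation}

For $m>n$ and $x\in A_m$, the set $A_n$ contains the $2^{m-n}$ distinct points $g_s(x)$ with $s\subseteq\{n+1,\ldots,m\}$. So $A_n$ is infinite, and hence unbounded. We can thus choose $x_n\in A_n$ recursively, for $n\ge0$, so that the finite sets
\[Q_n=\{g_s(x_n)\colon s\subseteq\{1,\ldots,n\}\}\]
satisfy $d(Q_n,Q_0\cup\cdots\cup Q_{n-1})>n$ for $n\geq1$. Define $\phi\colon\cM\to X$ by $\phi(s)=g_s(x_{\max s})$, where $\max\emptyset=0$.

Let $s\ne t$ and $k=\max(s\triangle t)$. If $\max s=\max t$, then \eqref{Eq.Cube} applies. Otherwise, $k$ is the larger of the two maxima. In both cases,
\[k<d(\phi(s),\phi(t))\le\max\{2R_k,\diam(Q_0\cup\cdots\cup Q_k)\}.\]
By \eqref{Eq.Metric}, $\phi$ is a coarse embedding, a contradiction.
\end{proof}

\begin{theorem}\label{Thm.Without}
Suppose $\cM$ does not coarsely embed into the u.l.f.\ metric space $X$, and let $F\subseteq\beta X$ be irreducible. Then $F$ has an isolated point $\xi$, and the following hold.
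\begin{enumerate}
\item $F=\COrb(\xi)$.
\item If $P$ is a prime ideal with $F_P=F$, then $P=\ker(\pi_\xi)$.
\item Every irreducible representation with kernel $\ker(\pi_\xi)$ is unitarily equivalent to $\pi_\xi$, and its range contains the compact operators.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be given by Lemma \ref{Lemma.Wandering}. If $\overline A\cap F$ had two points, we could write $A=A'\sqcup A''$ with both closures meeting $F$. The invariant open sets $\Orb(\overline{A'})$ and $\Orb(\overline{A''})$ would then meet $F$ but have no common point in $F$. So $\overline A\cap F=\{\xi\}$ for some $\xi$.

(1) The invariant open sets $\Orb(\overline A)$ and $\beta X\setminus\COrb(\xi)$ have no common point in $F$. So the second one misses $F$.

(2) We first show that $1_A$ is a minimal projection modulo $P$.

\begin{claim}\label{Claim.Minimal}
For all $a\in\cstu(X)$, we have $1_Aa1_A-\varphi_\xi(a)1_A\in P$.
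\end{claim}

\begin{proof}
It suffices to consider $a=v_f$. Let $B=A\cap f^{-1}(A)$ and let $C$ be the set of fixed points of $f$ in $A$. Then
\[1_Av_f1_A=1_C+v_f1_{B\setminus C}.\]
If $B\setminus C$ were in $\xi$, we would have $\overline f(\xi)\in\overline A\cap F=\{\xi\}$, contradicting (F1). So $\overline{B\setminus C}$ misses $F$, and $1_{B\setminus C}\in P$. Finally, $\varphi_\xi(v_f)=1_C(\xi)$. Hence the function $1_C-\varphi_\xi(v_f)1_A$ vanishes on $F$ and belongs to $P$.
\end{proof}

Let $J$ be the ideal generated by an element $a$. If $1_AJ1_A\subseteq P$, the $\mathrm C^*$-identity in the quotient gives $J1_A\subseteq P$. As $P$ is prime and $1_A\notin P$, this forces $J\subseteq P$. Using the claim, we obtain
\[a\in P\iff1_AJ1_A\subseteq P\iff\varphi_\xi\restriction J=0\iff a\in\ker(\pi_\xi).\]

(3) Let $\rho$ be such a representation, and let $w$ be a unit vector in the range of $\rho(1_A)$. Claim \ref{Claim.Minimal}, applied to $P=\ker(\pi_\xi)$, gives $\langle\rho(a)w,w\rangle=\varphi_\xi(a)$ for all $a$. As $w$ is cyclic, $\rho$ is equivalent to $\pi_\xi$. By (F3), $\pi_\xi(1_A)$ has rank one. An irreducible $\mathrm C^*$-algebra containing a rank one operator contains all compact operators.
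\end{proof}

\section{Spaces containing a coarse copy of $\cM$}\label{Sec.With}

Let $\Gamma$ be the set $\cM$, regarded as a countable abelian group under symmetric difference and written additively. By a \emph{flow} we mean a nonempty compact Hausdorff space on which $\Gamma$ acts by homeomorphisms. Irreducibility of flows is defined as before. We first lift irreducible flows to $\partial X$, and then exhibit the flows we need.

\begin{definition}
Let $Y$ be a flow or a nonempty closed invariant subset of $\beta X$. We let $d_o(Y)$ be the least number of orbits whose union is dense in $Y$. We let $d_e(Y)$ be the least number of ergodic measures on $Y$ whose supports have dense union.
\end{definition}

Each orbit is countable, so it carries an atomic ergodic measure. Hence $d_e(Y)\le d_o(Y)$.

\subsection{Lifting flows to $\partial X$}

\begin{lemma}\label{Lemma.Universal}
Let $Y$ be a flow of weight at most $\fc$. There are a flow $\Omega$ and an equivariant continuous surjection $q\colon\beta\Gamma\to\Omega$ such that $\Omega$ contains $2^\fc$ pairwise disjoint subflows isomorphic to $Y$.
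\end{lemma}

\begin{proof}
Let $C=[0,1]^\fc$ and $\Omega=C^\Gamma$, with $(\gamma\omega)(\delta)=\omega(\gamma+\delta)$. As $Y\times C$ has weight $\fc$, there is a topological embedding $\iota\colon Y\times C\to C$. For $c\in C$, the maps $y\mapsto(\iota(\delta y,c))_{\delta\in\Gamma}$ are equivariant embeddings of $Y$ into $\Omega$ with pairwise disjoint images.

By the Hewitt--Marczewski--Pondiczery theorem, $C$ has a countable dense subset $C_0$. Enumerate all maps from finite subsets of $\Gamma$ to $C_0$ as $p_n\colon K_n\to C_0$. As $\Gamma$ is infinite, there are $\gamma_n\in\Gamma$ such that the sets $\gamma_n+K_n$ are pairwise disjoint. Choose $\omega_0\in\Omega$ with $\omega_0(\gamma_n+\delta)=p_n(\delta)$ for all $n$ and all $\delta\in K_n$. The orbit of $\omega_0$ is dense, so we may take for $q$ the continuous extension of $\gamma\mapsto\gamma\omega_0$.
\end{proof}

\begin{theorem}\label{Thm.Lifting}
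Suppose $\cM$ coarsely embeds into the u.l.f.\ metric space $X$, and let $Y$ be an irreducible flow of weight at most $\fc$. Then there are $2^\fc$ irreducible sets $F\subseteq\partial X$ such that
\[d_o(F)=d_o(Y)\quad\text{and}\quad\prk(I_F)=d_e(Y).\]
\end{theorem}

\begin{proof}
For large $N$, composing a coarse embedding of $\cM$ with the shift $s\mapsto\{i+N\colon i\in s\}$ makes it injective. We may therefore regard $\Gamma$ as a subset of $X$, and $\beta\Gamma$ as a clopen subset of $\beta X$. By \eqref{Eq.Metric}, each translation $\tau_\gamma\colon\delta\in\Gamma\mapsto\gamma+\delta$ belongs to $\PT(X)$. Conversely, if $f\in\PT(X)$ has domain and image in $\Gamma$, then $f(\delta)+\delta$ takes only finitely many values. Hence
\begin{equation}\label{Eq.Trace}
\Orb(\xi)\cap\beta\Gamma=\Gamma\xi\quad\text{for all }\xi\in\beta\Gamma.
\end{equation}

Take $q$ and $\Omega$ from Lemma \ref{Lemma.Universal}, and identify $Y$ with one of its $2^\fc$ copies. By compactness and Zorn's lemma, there is a closed $\Gamma$-invariant set $Z\subseteq\beta\Gamma$ which is minimal subject to $q(Z)=Y$. Let $F$ be the closure of $\Orb(Z)$ in $\beta X$. As $\beta\Gamma$ is clopen, \eqref{Eq.Trace} gives $F\cap\beta\Gamma=Z$. So different copies of $Y$ give different sets $F$. Also $F\ne\beta X$. Since $X$ is a dense orbit, it follows that $F\subseteq\partial X$.

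The minimality of $Z$ gives the following:
\begin{equation}\label{Eq.Minimal}
\text{if $F'\subseteq F$ is closed and invariant and $q(F'\cap\beta\Gamma)=Y$, then $F'=F$.}
\end{equation}

\begin{claim}
The set $F$ is irreducible and $d_o(F)=d_o(Y)$.
\end{claim}

\begin{proof}
If $F=F_0\cup F_1$ with each $F_i$ closed and invariant, then the closed invariant sets $q(F_i\cap\beta\Gamma)$ cover $Y$. One of them equals $Y$, and \eqref{Eq.Minimal} applies.

Given orbits with dense union in $Y$, lift one point of each to $Z$. By \eqref{Eq.Minimal}, the orbits of these lifts have dense union in $F$. Conversely, take orbits with dense union in $F$. By \eqref{Eq.Trace}, their nonempty intersections with $\beta\Gamma$ are $\Gamma$-orbits. These have dense union in $Z$, so their images have dense union in $Y$.
\end{proof}

\begin{claim}
We have $d_e(Y)\le\prk(I_F)$.
\end{claim}

\begin{proof}
Suppose $I_F=\bigcap_iP_i$ with each $P_i$ primitive. By Proposition \ref{Prop.Measure}, $F_{P_i}=\supp(\nu_i)$ for some ergodic $\nu_i$, and these supports have dense union in $F$. Discard the indices with $\nu_i(Z)=0$. As $Z$ is clopen in $F$, the remaining sets $\supp(\nu_i)\cap Z$ have dense union in $Z$.

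The normalized restriction of $\nu_i$ to $Z$ is ergodic for $\Gamma$. Indeed, it is quasi-invariant, and every $\Gamma$-invariant Borel set $S\subseteq Z$ equals $\Orb(S)\cap Z$ by \eqref{Eq.Trace}. The images of these measures under $q$ are ergodic measures on $Y$. Their supports $q(\supp(\nu_i)\cap Z)$ have dense union.
\end{proof}

\begin{claim}
We have $\prk(I_F)\le d_e(Y)$.
\end{claim}

\begin{proof}
The quotient $\mathcal A=\cstu(X)/I_F$ contains $C(F)$. Define an injective $^*$-homomorphism $j\colon C(Y)\to C(F)$ by letting $j(g)$ be $g\circ q$ on $Z$ and $0$ elsewhere. Together with the images of the operators $v_{\tau_\gamma}$, it forms a covariant pair in the corner $1_Z\mathcal A1_Z$. We obtain a $^*$-homomorphism $\Phi\colon C(Y)\rtimes\Gamma\to\mathcal A$.

Since $|E(a)|^2\le E(a^*a)$, the map $E$ induces an expectation $E_F\colon\mathcal A\to C(F)$. We have $E_F\circ\Phi=j\circ E_Y$, where $E_Y$ is the canonical expectation of $C(Y)\rtimes\Gamma$. As $\Gamma$ is amenable, $E_Y$ is faithful. So $\Phi$ is injective.

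Let $(\mu_i)_i$ be ergodic measures on $Y$ whose supports have dense union. The Koopman representation of $C(Y)\rtimes\Gamma$ on $L^2(\mu_i)$ is irreducible, since its commutant consists of the invariant functions in $L^\infty(\mu_i)$. The constant function $1$ thus defines a pure state which is given on $C(Y)$ by integration against $\mu_i$. Extend it to a pure state of $\mathcal A$, and let $P_i\supseteq I_F$ be the kernel of the resulting irreducible representation of $\cstu(X)$. Set $J=\bigcap_iP_i$, so that $I_F\subseteq J$ and $F_J\subseteq F$.

Suppose $g\in C(Y)$ is nonnegative and vanishes on $q(F_J\cap\beta\Gamma)$. Then $j(g)$ vanishes on $F_J$, so it lies in $J/I_F$. Hence $\int g\,d\mu_i=0$ for all $i$, and so $g=0$. This proves $q(F_J\cap\beta\Gamma)=Y$. By \eqref{Eq.Minimal}, $F_J=F$, and Lemma \ref{Lemma.Diagonal} gives $J=I_F$.
\end{proof}

The three claims prove the theorem.
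\end{proof}

\subsection{Two shifts}
For any nonempty compact Hausdorff space $K$, the shift on $K^\Gamma$ is irreducible. Indeed, given two nonempty basic open sets, some translate of the first depends on coordinates disjoint from those of the second.

\begin{proposition}\label{Prop.Uncountable}
If $\aleph_0<\kappa\le\fc$, there is an irreducible flow $Y$ of weight at most $\fc$ with $d_e(Y)=d_o(Y)=\kappa$.
\end{proposition}

\begin{proof}
Let $K=\kappa\cup\{\infty\}$ be the one-point compactification of the discrete space $\kappa$, and let $Y=K^\Gamma$. It has weight $\kappa$, so $d_o(Y)\le\kappa$. The sets $\{y\colon y(0)=\alpha\}$, for $\alpha<\kappa$, are nonempty, open, and pairwise disjoint. The support of a probability measure meets only countably many of them. So $d_e(Y)\ge\kappa$.
\end{proof}

\begin{proposition}\label{Prop.Bernoulli}
There is an irreducible flow $Y$ of weight at most $\fc$ with $d_e(Y)=1$ and $d_o(Y)>\aleph_0$.
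\end{proposition}

\begin{proof}
Let $K$ be the Stone space of the Lebesgue measure algebra of $[0,1]$. It has weight at most $\fc$, and Lebesgue measure induces a Radon probability measure on $K$ with full support. The space $K$ is not separable. Indeed, given points $(p_n)_n$, choose sets $B_n\in p_n$ of measure at most $2^{-n-1}$. Then $[0,1]\setminus\bigcup_nB_n$ defines a nonempty clopen set containing no $p_n$. So $Y=K^\Gamma$ is not separable, and $d_o(Y)>\aleph_0$.

The Radon product measure $\mu$ on $Y$ is invariant and has full support. If $U\subseteq Y$ is clopen, then $\mu(U\cap\gamma U)=\mu(U)^2$ for all but finitely many $\gamma$. Borel sets are approximable in measure by clopen sets. So $\mu(S)=\mu(S)^2$ for every invariant Borel set $S$, and $\mu$ is ergodic.
\end{proof}

\subsection{A separable flow with no ergodic measure of full support}
A separable flow carries measures of full support, so the argument of Proposition \ref{Prop.Uncountable} is not available. We instead build a flow in which every ergodic measure of full support would live on the branches of a tree. We then exclude almost all branches by a growth condition.

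\begin{proposition}\label{Prop.Countable}
There is an irreducible flow $Y$ of weight at most $\fc$ with $d_e(Y)=d_o(Y)=\aleph_0$.
\end{proposition}

\begin{proof}
Call a pair $(n,m)\in\N^2$ with $n<m$ an \emph{edge}, with \emph{vertices} $n$ and $m$. By enumerating the edges, identify $\Gamma$ with the group of finite sets of edges, and write $\epsilon_{nm}=\{(n,m)\}$. Let $\Gamma$ act on $D=\N\times\Gamma$ by translating the second coordinate. The orbits are the sets $O_n=\{n\}\times\Gamma$.

Let $\cB$ be the family of all $U\subseteq D$ such that, for every $(n,\delta)\in D$,
\begin{equation}\label{Eq.Stable}
1_U(m,\delta+\epsilon_{nm})=1_U(n,\delta)\quad\text{for all sufficiently large }m.
\end{equation}
This is a $\Gamma$-invariant algebra of sets. Let $Y$ be its Stone space, and let $[U]$ be the clopen set determined by $U\in\cB$. Then $Y$ is a flow of weight at most $\fc$. The natural map $D\to Y$ is equivariant and has dense image, so $d_o(Y)\le\aleph_0$.

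By \eqref{Eq.Stable}, every nonempty $U\in\cB$ meets all but finitely many $O_m$. So any two nonempty members of $\cB$ meet a common orbit, and $Y$ is irreducible. If $d_e(Y)$ were finite, irreducibility would give $d_e(Y)=1$. It thus remains to show that no ergodic measure has full support.

A \emph{path} is a finite sequence $t=(t_0,\ldots,t_k)$ of integers with $1=t_0<\cdots<t_k$, where $k\ge0$. We identify it with the point
\[(t_k,\ \epsilon_{t_0t_1}+\cdots+\epsilon_{t_{k-1}t_k})\in D.\]
Let $T\subseteq D$ be the set of paths. For $m>\max t$, let $t^\frown m$ be the path obtained by appending $m$ to $t$. Let $T_t$ be the set of paths extending $t$, including $t$ itself. For $h\colon\N\to\N$, let
\[T^h=\{(t_0,\ldots,t_k)\in T\colon t_{i+1}>h(t_i)\text{ for all }i<k\}.\]

\begin{claim}
The sets $T_t$ and $T^h$ belong to $\cB$.
\end{claim}

\begin{proof}
Let $(n,\delta)\in D$, and let $m$ be larger than $n$ and than all vertices occurring in $\delta$. Then $(n,m)$ is the only edge of $\delta+\epsilon_{nm}$ with vertex $m$. Hence $(m,\delta+\epsilon_{nm})$ is a path if and only if $(n,\delta)$ is a path $s$, and in that case it is $s^\frown m$. So a set $S\subseteq T$ belongs to $\cB$ provided that, for each path $s$, we have $1_S(s^\frown m)=1_S(s)$ for all large $m$. Both $T_t$ and $T^h$ have this property.
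\end{proof}

For a path $t$, consider the closed set
\[R_t=[T_t]\setminus\bigcup_{m>\max t}[T_{t^\frown m}].\]

\begin{claim}\label{Claim.Null}
Each $R_t$ is disjoint from a nonempty invariant open subset of $Y$.
\end{claim}

\begin{proof}
Let $n=\max t$ and $t'=t^\frown(n+1)$. We show that $R_t$ misses $\bigcup_\gamma\gamma[T_{t'}]$. Fix $\gamma\in\Gamma$, and choose $M>n+1$ larger than all vertices occurring in $\gamma$. The set
\[S=T_t\setminus\bigcup_{n<m\le M}T_{t^\frown m}\]
belongs to $\cB$, and $R_t\subseteq[S]$. So it suffices to show that $S\cap\gamma T_{t'}=\emptyset$.

Suppose $s=\gamma s'$ with $s\in S$ and $s'\in T_{t'}$. The action preserves first coordinates, so $\max s=\max s'>n$. Thus $s\ne t$, and $s$ has an edge $(n,m)$ with $m>M$. This edge is not in $\gamma$, so it is an edge of $s'$. But the only edge of $s'$ starting at $n$ is $(n,n+1)$, a contradiction.
\end{proof}

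Suppose now that $\mu$ is an ergodic measure with full support. Nonempty invariant open sets then have measure $1$, so $\mu(R_t)=0$ for all $t$ by Claim \ref{Claim.Null}.

For each $t$, the sets $[T_{t^\frown m}]$ are pairwise disjoint subsets of $[T_t]$. Moreover, only finitely many paths end at a given $n$. We can therefore choose $h(n)\ge n$ such that
\[\sum_{m>h(n)}\mu([T_{t^\frown m}])\le\tfrac12\mu([T_t])\quad\text{whenever }\max t=n.\]
Let $L_k$ be the set of paths in $T^h$ with $k$ edges. By induction,
\[\sum_{t\in L_k}\mu([T_t])\le2^{-k}.\]

Let $y\in[T^h]\setminus\bigcup_tR_t$ and $k\ge0$. Starting from $y\in[T]=[T_{(1)}]$ and extending $k$ times, we find a path $t$ with $k$ edges such that $y\in[T_t]$. Then $T^h\cap T_t\ne\emptyset$. As $T^h$ is closed under taking initial segments, $t\in L_k$. Since there are only countably many paths, we conclude that $\mu([T^h])\le2^{-k}$ for all $k$. But $T^h$ contains the path $(1)$, so $[T^h]$ is a nonempty open null set. This is a contradiction.
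\end{proof}

\begin{theorem}\label{Thm.Ranks}
Let $X$ be a u.l.f.\ metric space into which $\cM$ coarsely embeds.
\begin{enumerate}
\item For each cardinal $\kappa$ with $\aleph_0\le\kappa\le\fc$, $\cstu(X)$ has $2^\fc$ prime ideals of primitive rank $\kappa$. For $\kappa=\aleph_0$, they can be chosen so that the quotients act faithfully on a separable Hilbert space.
\item $\cstu(X)$ has $2^\fc$ primitive ideals which are not of the form $\ker(\pi_\xi)$.
\end{enumerate}
All these ideals can be taken of the form $I_F$, where $F\subseteq\partial X$ is irreducible and is not an orbit closure.
\end{theorem}

\begin{proof}
Recall that $F\mapsto I_F$ is injective, and that it sends irreducible sets to prime ideals (Proposition \ref{Prop.Prime}).

(1) Apply Theorem \ref{Thm.Lifting} to the flows of Propositions \ref{Prop.Uncountable} and \ref{Prop.Countable}. We obtain $2^\fc$ irreducible sets $F$ with $\prk(I_F)=d_o(F)=\kappa$. If $\kappa=\aleph_0$, then by \eqref{Eq.Dense}, $I_F$ is the kernel of a countable direct sum $\bigoplus_n\pi_{\xi_n}$. This acts on a separable Hilbert space, by (F2) and (F3).

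(2) Apply Theorem \ref{Thm.Lifting} to the flow of Proposition \ref{Prop.Bernoulli}. Then $I_F$ is primitive and $d_o(F)>\aleph_0$. So $I_F\ne I_{\COrb(\xi)}=\ker(\pi_\xi)$ for all $\xi\in\beta X$.
\end{proof}

\section{The dichotomy and applications}\label{Sec.Main}

A $\mathrm C^*$-algebra is of type I if and only if the range of each irreducible representation contains the compact operators. In that case, irreducible representations with the same kernel are unitarily equivalent. See \cite[Section IV.1]{Bla}.

\begin{theorem}\label{Thm.Main}
For a u.l.f.\ metric space $X$, the following are equivalent.
\begin{enumerate}
\item $\cM$ does not coarsely embed into $X$.
\item $\calOrb(\partial X)$ is $T_0$.
\item Every irreducible subset of $\partial X$ is an orbit closure.
\item Every prime ideal of $\cstu(X)$ is primitive.
\item Every primitive ideal of $\cstu(X)$ is $\ker(\pi_\xi)$ for some $\xi\in\beta X$.
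\item Every irreducible representation of $\cstu(X)$ is unitarily equivalent to $\pi_\xi$ for some $\xi\in\beta X$.
\item $\cstu(X)$ is of type I.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (2) says that distinct orbits in $\partial X$ have distinct closures.

Suppose (1) holds. If two orbits have the same closure, this closure has an isolated point by Theorem \ref{Thm.Without}. That point lies in both orbits, which gives (2). Item (3) is Theorem \ref{Thm.Without}(1). If $P$ is prime, then $F_P$ is irreducible by Proposition \ref{Prop.Prime}. So Theorem \ref{Thm.Without}(2) gives (4) and (5), and Theorem \ref{Thm.Without}(3) gives (6) and (7).

Suppose (1) fails. By Theorem \ref{Thm.Ranks}, items (3)--(6) fail. By \cite[Theorem 2.25]{BBE}, item (2) fails, so there are distinct orbits $\Orb(\xi)$ and $\Orb(\eta)$ with the same closure. By (F3), $\pi_\xi$ and $\pi_\eta$ are inequivalent irreducible representations with the same kernel. So (7) fails.
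\end{proof}

\subsection{Spaces on either side}

\begin{corollary}\label{Cor.Groups}
Let $X$ be a u.l.f.\ metric space of positive asymptotic dimension, or a countably infinite group with a proper left-invariant metric. Then the conclusions of Theorem \ref{Thm.Ranks} hold. In particular, $\cstu(X)$ has a prime ideal which is not primitive.
\end{corollary}

\begin{proof}
Suppose $\cM$ does not coarsely embed into $X$. By Theorem \ref{Thm.Without}, each orbit closure has an isolated point, which must lie in the orbit. Translating it, we see that every $\xi$ is isolated in $\COrb(\xi)$.

It follows that a minimal nonempty closed invariant set is a single discrete orbit, and hence is finite. If $X$ is an infinite group, this is impossible, since right translations act freely on $\beta X$ by (F1).

If $X$ has positive asymptotic dimension, there is $r>0$ such that $X$ contains arbitrarily long injective finite sequences with steps of length at most $r$. Removing a finite set from $X$ does not change this. So we can choose pairwise disjoint such sequences of unbounded lengths. Let $\tau\in\PT(X)$ send each nonterminal term of these sequences to its successor. The compact set $\bigcap_n\overline{\dom(\tau^n)}$ is nonempty and is mapped into itself by $\overline\tau$. By Birkhoff's recurrence theorem, it contains a point $\xi$ in the closure of $\{\overline\tau^n(\xi)\colon n\ge1\}$. No $\tau^n$ has a fixed point, so $\overline\tau^n(\xi)\ne\xi$ by (F1). Hence $\xi$ is not isolated in its orbit, a contradiction.
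\end{proof}

The next example shows that the positive part of Theorem \ref{Thm.Main} goes beyond \cite[Theorems 6.2 and 6.7]{BBE}.

\begin{example}\label{Ex.Schreier}
We first check that $\cM_{\le k+1}$ does not coarsely embed into $\cM_{\le k}$. Following \cite{BBE}, for $\xi\in\partial\cM_{\le k}$ let
\[\ell(\xi)=\lim_{i\to\infty}\lim_{s,\xi}|s\setminus[1,i]|\in\{1,\ldots,k\}.\]
This number is constant on orbits. For all large $i$, the closure of $\{s\colon|s\setminus[1,i]|\le\ell(\xi)\}$ contains $\gamma\xi$ only if $\gamma\subseteq[1,i]$. So it contains only finitely many points of $\Orb(\xi)$. Hence $\ell(\eta)>\ell(\xi)$ for all $\eta\in\COrb(\xi)\setminus\Orb(\xi)$, and strict chains of orbit closures in $\partial\cM_{\le k}$ have at most $k$ terms.

On the other hand, fix $p\in\partial\N$ and let
\[\xi_j=\lim_{n_1,p}\cdots\lim_{n_j,p}\{n_1,\ldots,n_j\}.\]
Then $\ell(\xi_j)=j$ and $\xi_{j+1}\in\COrb(\xi_j)$, so $\xi_1,\ldots,\xi_{k+1}$ give a strict chain with $k+1$ terms in $\partial\cM_{\le k+1}$. Coarse embeddings induce topological embeddings of orbit spaces \cite[Proposition 2.22]{BBE}, so our assertion follows.

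Now consider the Schreier family $\cS=\{s\in\cM\setminus\{\emptyset\}\colon|s|\le\min s\}$. It contains a shifted copy of every $\cM_{\le k}$. So its orbit space is not $T_1$, and it coarsely embeds into no $\cM_{\le k}$. Suppose $\phi\colon\cM\to\cS$ is a coarse embedding, which we may take to be injective. There is $N$ such that, for all $s$, the set $\phi(s)\triangle\phi(s\triangle\{1\})$ is a nonempty subset of $[1,N]$. One of $\phi(s)$ and $\phi(s\triangle\{1\})$ then has minimum at most $N$, and so has at most $N$ elements. Hence $\phi$ maps $\cM$ into $\cM_{\le2N}$, which is impossible. Thus $\cS$ satisfies all the conditions of Theorem \ref{Thm.Main}.
\end{example}

\subsection{Ideals of type I}

\begin{corollary}\label{Cor.TypeI}
Let $X$ be a u.l.f.\ metric space and $A\subseteq X$. The ideal of $\cstu(X)$ generated by $1_A$ is of type I if and only if $\cM$ does not coarsely embed into $A$. If $X$ has property A, the projections $1_A$ for such sets $A$ generate the largest type I ideal of $\cstu(X)$.
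\end{corollary}

\begin{proof}
The algebra $\cstu(A)=1_A\cstu(X)1_A$ is a full corner of the ideal generated by $1_A$, and being of type I is invariant under Morita equivalence. So the first statement follows from Theorem \ref{Thm.Main}. Under property A, an ideal $J$ is determined by $F_J$, so it is generated by the projections $1_A$ which it contains. As ideals of type I algebras are of type I, the second statement follows.
\end{proof}

Theorems \ref{Thm.Ranks} and \ref{Thm.Main} do not use property A. We do not know whether it can also be removed from the construction of primitive ideals in Proposition \ref{Prop.PrimA}.

\begin{problem}
Let $X$ be an arbitrary u.l.f.\ metric space, and let $\mu$ be an ergodic measure on $\beta X$. Must the prime ideal $I_{\supp(\mu)}$ be primitive?
\end{problem}

\end{document}
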